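\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mn}{{\mathbb N}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\md}{{\mathbb D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdd}{\mathcal{B}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{Res}}

\begin{document}
\title{Counting eigenvalues of Banach space operators by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L=L_0+K$ act on a Banach space, with $L_0$ bounded and $K$ a norm limit of finite rank operators. Demuth, Hanauska, Hansmann and Katriel estimated the number of eigenvalues of $L$ away from the pseudospectrum of $L_0$ by the approximation numbers of $K$. We give a short, self-contained proof of their theorem, in full generality and with a slightly smaller constant. The proof repeats a single step: multiplying a perturbation of rank $n$ by a suitable complex number of modulus $\rho<1$ lowers a logarithmic eigenvalue count by at most $n\log(1/\rho)$. It needs no regularized determinants and no eigenvalue inequality for compact operators.
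\end{abstract}

\section{Introduction}

The eigenvalues $\lambda_j(K)$ of a compact operator on a complex Banach space are controlled by its approximation numbers $\alpha_j(K)$. The basic result of this kind is K\"onig's extension of Weyl's inequality (\cite{koenig}, Theorem 2.a.6):
\begin{equation}\label{koenig}
\sum_j|\lambda_j(K)|^p\le 2(2e)^{p/2}\sum_j\alpha_j^p(K),\qquad p>0.
\end{equation}
Demuth, Hanauska, Hansmann and Katriel \cite{dhhk} found a counterpart for $L=L_0+K$, where $L_0$ is any bounded operator. Their main theorem (\cite{dhhk}, Theorem 4.1) counts eigenvalues in simply connected domains on which the resolvent of $L_0$ is bounded, assuming only that $\alpha_j(K)\to0$. It implies, for instance, that the number $n_L(s)$ of eigenvalues of modulus greater than $s$ satisfies
\begin{equation}\label{intro}
n_L(s)\le C(p)\,\frac{s}{(s-\|L_0\|)^{p+1}}\sum_j\alpha_j^p(K),\qquad s>\|L_0\|.
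\end{equation}
The purpose of this paper is to give a simpler proof of that theorem.

The proof in \cite{dhhk} builds a holomorphic function vanishing at the eigenvalues of $L$, as a limit of regularized determinants, and bounds it by means of (\ref{koenig}). Hansmann \cite{hdet} extended this method to other operator ideals, with an inequality like (\ref{koenig}) as a hypothesis. He later found a short proof of (\ref{intro}) through entropy numbers \cite{hent}. That proof concerns exteriors of disks, and it rests on two results of Carl \cite{carl}, which compare entropy numbers with eigenvalues and with approximation numbers. Each of these arguments thus starts from a substantial theorem about compact operators.

We will need no such theorem, because we never estimate a determinant. Instead we shrink the perturbation until no eigenvalues are left in the domain, and record how much a logarithmic eigenvalue count can drop on the way. For one finite rank piece, Jensen's formula and the maximum principle bound the drop in terms of the rank and the shrinking factor alone. The geometry of the Banach space enters only through the triangle inequality.

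Several ingredients are borrowed. From \cite{dhhk} we take the idea of absorbing $K-F$ into $L_0$, where $F$ has finite rank, and applying Jensen's formula to the resulting determinant. For rank one, our Lemma \ref{step} amounts to the classical subharmonicity of Nevanlinna's counting function (see, e.g., \cite{ess}). Subharmonic dependence on a parameter was used to count resonances by Christiansen \cite{chr}, and approximation at a sequence of scales is a standard device for operator ideals \cite{carl,pietsch}. What appears to be new is the iteration in Section 3, which takes the place of (\ref{koenig}).

Section 2 fixes notation and recalls, with proof, one fact about finite rank perturbations. Section 3 contains the main argument, and Section 4 deduces the eigenvalue estimates of \cite{dhhk}. Section 5 comments on the scope of the method.

\section{Preliminaries}
\subsection{Approximation numbers}

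Let $X\ne\{0\}$ be a complex Banach space and $\bdd(X)$ its algebra of bounded operators. For $K\in\bdd(X)$ and $j\in\mn$ put
\[
\alpha_j(K):=\inf\{\|K-F\|:F\in\bdd(X),\ \rank F<j\}.
\]
This sequence is non-increasing, it vanishes for $j>\rank K$, and $\alpha_j(K+H)\le\alpha_j(K)+\|H\|$. We call $K$ \emph{approximable} if $\alpha_j(K)\to0$.

\subsection{Perturbations of finite rank}

A \emph{discrete eigenvalue} is an isolated point of the spectrum whose Riesz projection has finite rank. Eigenvalues are always counted with this rank, their algebraic multiplicity. An operator of rank at most $n$ can be written as $F=UV$ with bounded maps $V:X\to\mc^n$ and $U:\mc^n\to X$. The following is a case of the Weinstein--Aronszajn formula (\cite{kato}, Section IV.6).

\begin{prop}\label{wa}
Let $A\in\bdd(X)$ and let $\Omega\subset\hat\mc\setminus\sigma(A)$ be open and connected, with $\infty\in\Omega$. Consider the holomorphic $n\times n$ matrix function
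\[
G(\lambda):=V(\lambda-A)^{-1}U,\qquad G(\infty)=0.
\]
Then the spectrum of $A+UV$ in $\Omega$ consists of discrete eigenvalues. They are the zeros of $d:=\det(I-G)$, with the same multiplicities.
\end{prop}

\begin{proof}
Put $R=(\lambda-A)^{-1}$ and $M=I-G$, so that $M'=VR^2U$. Since $d(\infty)=1$, the zeros of $d$ are isolated. Away from them, multiplying out shows that
\[
(\lambda-A-UV)^{-1}=R+(RUM^{-1})(VR).
\]
The Riesz projection $P$ at a finite point $\lambda_0\in\Omega$ is the residue of this function. It is a finite sum of products of Laurent coefficients of $RUM^{-1}$ and of $VR$. Hence $P$ has finite rank, and exchanging the two factors under the trace gives
\[
\rank P=\tr P=\res_{\lambda_0}\tr(M'M^{-1})=\res_{\lambda_0}(d'/d).\qedhere
\]
\end{proof}

\section{Eigenvalue sums and a subharmonic function}

From now on $L=L_0+K$, where $L_0\in\bdd(X)$ and $K$ is approximable. We fix $\eps>0$ and a simply connected domain $\Omega\subset\hat\mc\setminus\sigma(L_0)$ with $\infty\in\Omega$ and
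\begin{equation}\label{hyp}
S:=\sup_{\lambda\in\Omega}\|(\lambda-L_0)^{-1}\|<\frac1\eps.
\end{equation}
This is the assumption of \cite{dhhk} that $\overline\Omega$ does not meet the closed $\eps$-pseudospectrum of $L_0$. Let $\phi$ map $\Omega$ conformally onto the unit disk $\md$, with $\phi(\infty)=0$.

If $\|H\|<1/S$, the Neumann series shows that $L_0+H$ has no spectrum in $\Omega$ and that
\begin{equation}\label{neumann}
\sup_{\lambda\in\Omega}\|(\lambda-L_0-H)^{-1}\|\le\frac1{1/S-\|H\|}.
\end{equation}
Every approximable operator is the sum of such an $H$ and an operator of finite rank. So by Proposition \ref{wa} the spectrum of $L$ in $\Omega$ consists of discrete eigenvalues, which do not accumulate in $\Omega$. We will estimate
\[
\Lambda:=\sum_{\lambda\in\sigma(L)\cap\Omega}\log\frac1{|\phi(\lambda)|}.
\]
In the next theorem, $t_k$ is the accuracy to which $K$ is approximated at the $k$th step, and $q_k$ is the factor by which $K$ has shrunk after that step.

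\begin{theorem}\label{master}
Let $1=q_0>q_1>\dots\to0$ and $0<t_1<t_2<\dots\to\infty$ satisfy
\begin{equation}\label{budget}
\sum_{k=1}^\infty(q_{k-1}+q_k)\,t_k\le\eps,
\end{equation}
and put $\kappa(x):=\#\{k\ge1:t_k\le x\}$. Then
\begin{equation}\label{bound}
\Lambda\le\sum_{j=1}^\infty\log\frac1{q_{\kappa(\alpha_j(K))}}.
\end{equation}
\end{theorem}

We first treat a single step and then iterate. To work with finite sums, fix $\tau\in(0,1)$ and define, for approximable $H$,
\[
J(H):=\sum_{\lambda\in\sigma(L_0+H)\cap\Omega}\log^+\frac{\tau}{|\phi(\lambda)|}.
\]

\begin{lemma}\label{step}
Let $H$ be approximable with $\|H\|\le\eps$, let $\rank F\le n$, and let $0<\rho<1$. Then there is $z\in\mc$ with $|z|=\rho$ such that
\[
J(H+F)\le J(H+zF)+n\log(1/\rho).
\]
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Write $F=UV$, take $G$ as in Proposition \ref{wa} with $A=L_0+H$, and set
\[
u(\zeta):=\frac1{2\pi}\int_0^{2\pi}\log\big|\det\big(\zeta I-G(\phi^{-1}(\tau e^{i\theta}))\big)\big|\,d\theta,\qquad\zeta\in\mc.
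\]
The determinant is a monic polynomial in $\zeta$ with coefficients continuous in $\theta$. Hence $u$ is subharmonic on $\mc$: Fatou's lemma gives upper semicontinuity, and Fubini's theorem gives the mean value inequality.

For $\zeta\ne0$, the holomorphic function $w\mapsto\det(\zeta I-G(\phi^{-1}(w)))$ on $\md$ equals $\zeta^n$ at the origin. By Proposition \ref{wa}, its zeros are the images under $\phi$ of the eigenvalues of $A+\zeta^{-1}F$ in $\Omega$. Jensen's formula therefore reads
\[
u(\zeta)=n\log|\zeta|+J(H+\zeta^{-1}F).
\]
By the maximum principle, $u(1)\le u(\zeta)$ for some $\zeta$ with $|\zeta|=1/\rho$. Take $z=1/\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{master}]
Let $n_k:=\#\{j:\alpha_j(K)\ge t_k\}$. Since $\alpha_{n_k+1}(K)<t_k$, there is $F_k$ with $\rank F_k\le n_k$ and $\|K-F_k\|\le t_k$. Starting from $z_0=1$, we choose numbers $z_k$ with $|z_k|=q_k$ such that the operators
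\[
K_k:=z_kK+\sum_{i=1}^k(z_{i-1}-z_i)(K-F_i)
\]
satisfy
\begin{equation}\label{drop}
J(K_{k-1})\le J(K_k)+n_k\log(q_{k-1}/q_k).
\end{equation}
Suppose that $z_0,\dots,z_{k-1}$ have been chosen. By (\ref{budget}), the operator
\[
H:=z_{k-1}(K-F_k)+\sum_{i=1}^{k-1}(z_{i-1}-z_i)(K-F_i)
\]
has norm at most $\eps$. Moreover $K_{k-1}=H+z_{k-1}F_k$, and $K_k=H+z_kF_k$ for any choice of $z_k$. So Lemma \ref{step}, with $F=z_{k-1}F_k$ and $\rho=q_k/q_{k-1}$, gives (\ref{drop}) for $z_k=zz_{k-1}$.

For large $m$ we have $\|K_m\|\le q_m\|K\|+\eps<1/S$, and so $J(K_m)=0$. Since $K_0=K$, adding the inequalities (\ref{drop}) yields
\[
J(K)\le\sum_{k=1}^\infty n_k\log\frac{q_{k-1}}{q_k}
=\sum_{j=1}^\infty\ \sum_{k=1}^{\kappa(\alpha_j(K))}\log\frac{q_{k-1}}{q_k}.
\]
The inner sum telescopes, and letting $\tau\to1$ gives (\ref{bound}).
\end{proof}

\section{Bounds on the number of eigenvalues}

For $\Omega'\subset\Omega$, let $\mathcal N_L(\Omega')$ be the number of eigenvalues of $L$ in $\Omega'$, and let $r_\Omega(\Omega'):=\sup_{\Omega'}|\phi|$. The constant in \cite{dhhk} is $C_p=2(2e)^{p/2}\Gamma_p$, where $\Gamma_p$ satisfies
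\begin{equation}\label{gamma}
\Big|(1-z)\exp\Big(\sum_{j=1}^{\lceil p\rceil-1}\frac{z^j}{j}\Big)\Big|\le\exp(\Gamma_p|z|^p),\qquad z\in\mc.
\end{equation}
We take the smallest such $\Gamma_p$ (see \cite{hwei}) and, for ease of comparison, state the result with
\[
c_p:=2\cdot5^{p/2}\,\Gamma_p<C_p.
\]
With $C_p$ in place of $c_p$, the following is Theorem 4.1 of \cite{dhhk}.

\begin{theorem}\label{main}
Let $L=L_0+K$, $\Omega$ and $\eps$ be as in Section 3. Let $p\in(0,\infty)$, and let $\Omega'\subset\Omega$ with $0<r:=r_\Omega(\Omega')<1$.
\begin{enumerate}
\item[(i)] For every $N\in\mn_0$ with $\alpha_{N+1}(K)<\eps$,
\[
\mathcal N_L(\Omega')\le\frac{c_p}{(\eps-\alpha_{N+1}(K))^p\log(1/r)}\sum_{j=1}^N\big(\alpha_{N+1}(K)+\alpha_j(K)\big)^p.
\]
\item[(ii)] For $p$-summable approximation numbers,
\[
\mathcal N_L(\Omega')\le\frac{c_p}{\eps^p\log(1/r)}\sum_{j=1}^\infty\alpha_j^p(K).
\]
\end{enumerate}
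\end{theorem}

\begin{proof}
Let $0<\rho<1$, and in Theorem \ref{master} take
\[
q_k=\rho^k,\qquad t_k=\frac{\eps k^{1/p}}{\mu},\qquad\text{where}\quad\mu:=(1+\rho)\sum_{k=1}^\infty\rho^{k-1}k^{1/p}.
\]
Then (\ref{budget}) holds and $\kappa(x)\le(\mu x/\eps)^p$. Hence
\begin{equation}\label{lp}
\mathcal N_L(\Omega')\log\frac1r\le\Lambda\le\frac{c}{\eps^p}\sum_j\alpha_j^p(K)
\end{equation}
with $c=\mu^p\log(1/\rho)$. This is (ii) with the constant $c$.

Part (i) follows from (ii), with the same constant. Indeed, choose $F$ with $\rank F\le N$ and $b:=\|K-F\|<\eps$. By (\ref{neumann}), we may apply (ii) to the decomposition $L=(L_0+K-F)+F$, with $\eps-b$ in place of $\eps$. Here $\alpha_j(F)\le b+\alpha_j(K)$, and $\alpha_j(F)=0$ for $j>N$. Now let $b\to\alpha_{N+1}(K)$.

Both parts are thus proved for all $p>0$, with a constant depending only on $p$. The rest of the proof is a computation showing that (\ref{lp}) holds with $c=c_p$.

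\emph{The constant for $p>1$.} The weights $(1-\rho)\rho^{k-1}$ form a probability distribution with mean $(1-\rho)^{-1}$. By concavity, $\mu\le\frac{1+\rho}{1-\rho}(1-\rho)^{-1/p}$. Setting $z=2$ in (\ref{gamma}) gives $\Gamma_p\ge2^{1-p}$. So for $\rho=1/21$,
\[
\mu^p\log\frac1\rho\le\frac{21\log21}{20}\Big(\frac{11}{10}\Big)^p\le4\Big(\frac{\sqrt5}2\Big)^p\le c_p.
\]

\emph{The constant for $p\le1$.} Here we average over the size of the first step. For $\beta\in(0,1]$ and $k\ge1$ take
\[
y_k=3^{k-1+\beta},\qquad q_k=y_k^{-2},\qquad t_k=\tfrac4{15}\,\eps\,(y_k-1).
\]
Condition (\ref{budget}) holds because, with $y=y_1\in(1,3]$,
\begin{align*}
\sum_{k=1}^\infty(q_{k-1}+q_k)(y_k-1)&=\Big(1+\frac1{y^2}\Big)(y-1)+\frac5y-\frac5{4y^2}\\
&=\frac{15}4+\frac{(y-\frac34)(y-1)(y-3)}{y^2}\le\frac{15}4.
\end{align*}
Given $x\ge0$, write $1+15x/(4\eps)=3^v$. Then $\frac12\log_3(1/q_{\kappa(x)})$ is the largest of the numbers $0,\beta,\beta+1,\dots$ that does not exceed $v$. Its mean over $\beta$ is $v-\frac12$ if $v\ge1$, and is $v^2/2\le v/2$ if $v<1$. Both $3^{v-1/2}$ and $3^{v/2}$ are at most $1+(3^v-1)/\sqrt3\le1+\sqrt5\,x/\eps$. Integrating (\ref{bound}) over $\beta$ therefore gives
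\[
\Lambda\le2\sum_j\log\Big(1+\frac{\sqrt5\,\alpha_j(K)}{\eps}\Big).
\]
Setting $z=-x$ in (\ref{gamma}) shows that $\log(1+x)\le\Gamma_px^p$ for $x\ge0$, and (\ref{lp}) follows with $c=c_p$.
\end{proof}

As in \cite{dhhk}, we specialize to the exterior of a disk.

\begin{corollary}\label{disk}
Let $p\in(0,\infty)$. Put either $a=\|L_0\|$ and $\Sigma=\sum_j\alpha_j^p(K)$, or, for some $N\in\mn_0$,
\[
a=\|L_0\|+\alpha_{N+1}(K),\qquad\Sigma=\sum_{j=1}^N\big(\alpha_{N+1}(K)+\alpha_j(K)\big)^p.
\]
Then for all $s>a$,
\[
n_L(s)\le\inf_{a<t<s}\frac{c_p\,\Sigma}{(t-a)^p\log(s/t)}
\le\frac{c_p(p+1)^{p+1}}{p^p}\cdot\frac{s\,\Sigma}{(s-a)^{p+1}}.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\Omega=\{|\lambda|>t\}$, $\Omega'=\{|\lambda|>s\}$ and $\phi(\lambda)=t/\lambda$. Every positive $\eps<t-\|L_0\|$ satisfies (\ref{hyp}), and letting $\eps\to t-\|L_0\|$ gives the first inequality. For the second, use $\log(s/t)\ge(s-t)/s$ and take $t=(a+ps)/(p+1)$.
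\end{proof}

The first inequality contains Theorem 4.2 of \cite{dhhk}, where this infimum is written in terms of the Lambert function. The second contains Corollary 4.3 of \cite{dhhk}, and in particular (\ref{intro}).

\section{Remarks on the scope of the method}

Other choices in Theorem \ref{master} give further estimates. For example, $q_k=4^{-k}$ and $t_k=2^k\eps/5$ satisfy (\ref{budget}) and lead to
\begin{equation}\label{logplus}
\Lambda\le2\sum_j\log^+\frac{5\alpha_j(K)}{\eps}.
\end{equation}
If $\alpha_j(K)\le Dj^{-1/p}$ for all $j$, comparison with an integral gives $\Lambda\le\frac2p(5D/\eps)^p$. So a weak $l^p$ condition suffices for general domains. For exteriors of disks this was shown in \cite{hent}, where the condition is imposed only on the entropy numbers.

The case of compact operators is now a consequence rather than a tool. Take $L_0=0$ and $\Omega=\{|\lambda|>t\}$ in (\ref{logplus}), let $\eps\to t$, and integrate against $p^2t^{p-1}\,dt$ over $(0,\infty)$. The result is
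\[
\sum_j|\lambda_j(K)|^p\le2\cdot5^p\sum_j\alpha_j^p(K),
\]
which is K\"onig's inequality (\ref{koenig}) with a larger constant.

Finally, the argument bypasses the auxiliary holomorphic function of \cite{dhhk}, Section 3, and does not construct it. It also leaves the exponent $p+1$ in (\ref{intro}) unchanged, so it does not address the questions on the optimal exponent raised in \cite{dhhk}, Section 5.

\end{document}
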